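\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\def\O{\mathcal{O}}
\def\e{\epsilon}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\kb{\overline{k}}
\def\Gr{{\rm Gr}}
\def\GL{{\rm GL}}
\def\Aff{{\rm Aff}}
\def\Hom{{\rm Hom}}
\def\Res{{\rm Res}}
\def\inv{{\rm inv}}
\def\ad{{\rm ad}}
\def\rk{{\rm rk}}
\def\perf{{\rm perf}}

\begin{document}
\title{Murphy's law for affine Deligne-Lusztig varieties beyond Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a dichotomy for basic affine Deligne-Lusztig varieties attached to absolutely simple groups and minuscule cocharacters, as the rank of the automorphism group $J$ grows. Two series are known to have a Bruhat-Tits stratification by classical Deligne-Lusztig varieties. In every other series, every singularity occurs, up to perfection, on a $J$-stratum of Chen and Viehmann, and also on an intersection of irreducible components. This happens already for unitary groups of signature $(2,n-2)$. Hence, in large rank, no stratification by Deligne-Lusztig varieties exists outside the known cases.
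\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $k=\F_q$ of characteristic $p$, and let $F$ be $W(k)[1/p]$ or $k((t))$, with uniformizer $\e$. We write $L$ for the completed maximal unramified extension of $F$, and $\sigma$ for its Frobenius. For a connected reductive group $G$ over $\O_F$ put $K=G(\O_L)$ and $\Gr=G(L)/K$, and let $\inv(g,g')$ be the relative position of two points of $\Gr$, a dominant cocharacter. In both characteristics we regard locally closed subsets of $\Gr$, of affine spaces and of projective spaces as perfect (ind-)schemes over $\kb$.

Let $\mu$ be a non-central minuscule cocharacter, and let $b\in G(L)$ represent the basic class in $B(G,\mu)$. The affine Deligne-Lusztig variety
$$X_\mu(b)=\{g\in\Gr\mid \inv(g,b\sigma(g))=\mu\}$$
carries an action of $J=J_b(F)=\{j\in G(L)\mid jb=b\sigma(j)\}$. When $(G,\mu)$ comes from a Shimura datum of Hodge type, it is the perfection of the reduced Rapoport-Zink space that uniformizes the basic locus.

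For unitary groups of signature $(1,n-1)$, Vollaard and Wedhorn \cite{VW} stratified $X_\mu(b)$ by classical Deligne-Lusztig varieties, with closure relations given by the building of $J$. G\"ortz and He \cite{GH} extended this to all data of Coxeter type, see also \cite{GHN}. Chen and Viehmann \cite{CV} proposed a decomposition that makes sense for all data. Its pieces, the \emph{$J$-strata}, are the loci on which the function
$$f_g:J\rightarrow\{\text{dominant cocharacters}\},\qquad j\mapsto\inv(j,g)$$
does not change. They found an example in which the closure of a $J$-stratum is not a union of $J$-strata, and they named signature $(2,n-2)$ as the next case in which their invariant should give a description of $X_\mu(b)$. In that case Fox and Imai \cite{FI} and Fox, Howard and Imai \cite{FHI}, building on \cite{XZ}, have since described dense open subsets of the irreducible components in terms of Deligne-Lusztig varieties. Shimada \cite{Sh} studies a distinguished class of $J$-strata for more general data. This leaves the question whether all $J$-strata, or the strata of some other stratification, are of such a simple kind.

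We show that they are not. The measure of complexity that we use is a variant of Vakil's ``Murphy's law'' \cite{Va}.

\begin{definition}
Let $Y$ be a scheme of finite type over $\kb$ and $y\in Y(\kb)$. The pair $(Y,y)$ \emph{occurs} on a perfect scheme $S$ if there are an open subset $U\subseteq S$ and a perfectly smooth morphism $U\rightarrow Y^{\perf}$ whose image contains $y$.
\end{definition}

Here perfectly smooth means locally \'etale over $Y^{\perf}\times\A^d$ for some $d$, compare \cite[Appendix A]{Zh}.

\begin{thm}\label{main}
For every $(Y,y)$ there is an integer $r=r(Y,y,q)$ with the following property. Assume that $G^{\ad}$ is absolutely simple, that $J_b^{\ad}$ has $F$-rank at least $r$, and that $(G^{\ad},\mu)$ belongs to neither of the two series
\begin{equation}\label{tame}
\text{unitary of signature }(1,n-1),\qquad\text{orthogonal with }\mu=\omega_1^\vee.
\end{equation}
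Then $(Y,y)$ occurs
\begin{enumerate}
\item on a $J$-stratum of $X_\mu(b)$, for every choice of the representative $b$, and
\item on an intersection of irreducible components of $X_\mu(b)$.
\end{enumerate}
\end{thm}

The two series \eqref{tame} are of Coxeter type and have to be excluded. For them and for $b$ of length zero, the $J$-strata are classical Deligne-Lusztig varieties \cite{CV,Go,BT}, and the intersections of irreducible components are smooth (see \cite{VW,HP} for $F=\mathbb{Q}_p$ and odd $p$). So in large rank there is nothing between the picture of Vollaard and Wedhorn and arbitrary singularities. The rank that matters is that of $J_b$: for $\GL_n$ and superbasic $b$ the $J$-strata are the semi-module strata \cite[Section 3]{CV}, which are affine spaces. We do not treat small ranks or Weil restrictions.

In the first unitary case beyond \eqref{tame}, part (2) rests on the following explicit statement.

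\begin{thm}\label{sig2}
Let $(G,\mu)$ be unitary of signature $(2,n-2)$, and let $m\geq2$ with $2m+2\leq n$. For any set of hermitian matrices $(h_{ij})\in M_m(\F_{q^2})$, the locus in $\PP^{m-1}\setminus\PP^{m-1}(\F_{q^2})$ where all the forms $\sum h_{ij}x_ix_j^q$ vanish is isomorphic to an open subset of an intersection of irreducible components of $X_\mu(b)$.
\end{thm}

Part (2) of Theorem \ref{main} does not refer to any invariant, and so it applies to all stratifications. By a stratification we mean here a locally finite partition into irreducible locally closed subsets such that the closure of each is a union of strata.

\begin{cor}\label{nobt}
Let $G^{\ad}$ be absolutely simple, let $(G^{\ad},\mu)$ not belong to \eqref{tame}, and let the $F$-rank of $J_b^{\ad}$ be large enough in terms of $q$. Then every stratification of $X_\mu(b)$ has a stratum that is not birational to the product of an affine space and a component of a classical Deligne-Lusztig variety.
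\end{cor}

The example in \cite{CV} comes from thin Schubert cells. Where $X_\mu(b)$ contains large Grassmannians, it suggests applying the universality theorem of Mn\"ev and Lafforgue \cite{Mn,La}. To reach the exact threshold we argue differently, in three steps.

\medskip\noindent{\it 1. Fixed points.} Let $M$ be a Levi subgroup. On the affine Deligne-Lusztig variety of $M$, the condition of being fixed by suitable unipotent elements of $J$ is detected by $f_g$, and it can also be imposed by intersecting irreducible components. This is proved in Section \ref{seclevi} and needs no description of the components. In the cases that we use, the conditions are bilinear or hermitian equations.

\medskip\noindent{\it 2. Hermitian equations.} Signature $(2,n-2)$ provides only hermitian equations. We show in Section \ref{secmodel} that these are universal after an Artin-Schreier covering.

\medskip\noindent{\it 3. Hiding the singular point.} A special point of a variety usually satisfies further equations, and these would put it into a smaller $J$-stratum. We prevent this by presenting $Y$ through flat connections on a finely subdivided complex. There, polynomials of low degree cannot tell the fiber over $y$ from the whole space.

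\section{Relation to Levi subgroups}\label{seclevi}

We begin with two conventions. Replacing $b$ by a $\sigma$-conjugate amounts to moving the base point of $\Gr$. We therefore fix an arbitrary point $o\in\Gr$ and put $f_g(j)=\inv(jo,g)$. We are then free to choose $b$ in its class.

Secondly, as suggested in \cite[Remark 2.5]{CV}, we define the $J$-strata within each connected component of $\Gr$ by the corresponding function for $G^{\ad}$. This function determines $f_g$, and is equivalent to it if $J\rightarrow J_b^{\ad}(F)$ is surjective \cite[Lemma 2.4]{CV}, as for $\GL_n$ and the classical similitude groups. The connected components of $\Gr$ map isomorphically to those for $G^{\ad}$, and $J_b^{\ad}(F)$ permutes transitively the ones that meet the adjoint affine Deligne-Lusztig variety. So our assertions depend only on the adjoint datum. By \cite[Section 2]{CV}, the $J$-strata are locally closed, and a bounded subset of $\Gr$ meets only finitely many of them.

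Put $X=X_\mu(b)$. Let $\Phi$ denote both the map $g\mapsto b\sigma(g)$ on $\Gr$ and the automorphism $h\mapsto b\sigma(h)b^{-1}$ of $G(L)$. Let $M$ be a standard Levi subgroup over $\O_F$ with $b\in M(L)$, and let $\Gr_M\subseteq\Gr$ be its affine Grassmannian. Then
$$X^M:=X\cap\Gr_M=\coprod_\lambda X^M_\lambda(b),$$
where $\lambda$ runs through the $M$-dominant Weyl conjugates of $\mu$. Each $\lambda$ is minuscule, so the pieces are open and closed.

Let $\mathcal{P}(M)$ be the set of parabolic subgroups $Q=MN$ over $F$ with Levi factor $M$, and let $\bar Q=M\bar N$ be opposite to $Q$. For $g=nmK$ with $n\in N(L)$ and $m\in M(L)$, let ${\rm pr}_Q(g)=mK\in\Gr_M$ and $\kappa_Q(g)=\kappa_M(m)\in\pi_1(M)$. We write $\kappa'\leq_Q\kappa$ if $\kappa-\kappa'$ is a sum of images of coroots of $N$. We use the following standard properties of semi-infinite orbits, compare \cite[Section 3]{MV}, \cite[Section 2.2]{Zh} and \cite{KV}.
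\begin{enumerate}
\item[(S1)] The locus $\{\kappa_Q\leq_Q\kappa\}$ is closed, and ${\rm pr}_Q$ is a morphism on its open subset $\{\kappa_Q=\kappa\}$.
\item[(S2)] We have $\kappa_{\bar Q}(g)\leq_Q\kappa_Q(g)$, with equality if and only if $g\in\Gr_M$.
\end{enumerate}
Let $\mathcal{U}\subseteq J$ be the union of the groups $J\cap N(L)$ for all $Q=MN\in\mathcal{P}(M)$. As ${\rm pr}_Q$ is invariant under $N(L)$, we have
\begin{equation}\label{fixed}
ug\in\Gr_M\iff ug=g\qquad\text{for }u\in\mathcal{U},\ g\in\Gr_M.
\end{equation}
For a subset $H\subseteq\mathcal{U}$, a superscript $H$ denotes the locus fixed by all elements of $H$.

\begin{prop}\label{propstratum}
Let $H\subseteq\mathcal{U}$. Then $(X^M)^H$ is a union of $J$-strata of $X$.
\end{prop}
\begin{proof}
We first show that $f_g$ determines $\kappa_Q(g)$ for each $Q=MN\in\mathcal{P}(M)$. Choose an $F$-rational central cocharacter $\xi$ of $M$ that is positive on the roots of $N$, and put $z=\xi(\e)\in J$. Write $g=nmK$ and $o=\bar nm_0K$ with $n\in N(L)$, $\bar n\in\bar N(L)$ and $m,m_0\in M(L)$. Then $f_g(z^{-i})$ is the $K$-double coset of
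$$m_0^{-1}z^i\,(z^{-i}\bar n^{-1}z^i)\,nm.$$
For $i\rightarrow\infty$, both $z^{-i}\bar n^{-1}z^i$ and $z^inz^{-i}$ tend to $1$. So for large $i$ this is the double coset of $z^im_0^{-1}m$. It is given by $i\xi+\lambda$, where $\lambda$ is the $M$-dominant relative position of $m_0$ and $m$. For large $i$ this cocharacter is dominant for a fixed Borel subgroup contained in $Q$. Hence $f_g$ determines $\lambda$, whose image in $\pi_1(M)$ is $\kappa_Q(g)-\kappa_M(m_0)$.

By (S2), $f_g$ therefore determines whether $g\in\Gr_M$. As $f_{ug}(j)=f_g(u^{-1}j)$, it also determines whether $ug\in\Gr_M$ for $u\in H$. Now apply \eqref{fixed}.
\end{proof}

\begin{prop}\label{propcomp}
Every irreducible component $C$ of $X^M$ is the intersection of two irreducible components of $X$. For every $H\subseteq\mathcal{U}$, the locus $C^H$ is an intersection of irreducible components of $X$.
\end{prop}
The dimension count in the proof is the minuscule case of the reduction to Levi subgroups in \cite[Section 5]{GHKR}.
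\begin{proof}
By \eqref{fixed} we have $C^{\{u\}}=C\cap uC$ for $u\in\mathcal{U}$, so the second assertion follows from the first.

Let $C\subseteq X^M_\lambda(b)$, and let $\kappa$ be the value of $\kappa_M$ on $C$. The variety $X^M_\lambda(b)$ is equidimensional \cite{HV,Ta}. The element $b$ is basic and has the same defect in $M$ as in $G$. So the dimension formula \cite{Ha,Zh} gives
$$\dim X=\dim C+e,\qquad e=\langle\rho,\mu\rangle-\langle\rho_M,\lambda\rangle,$$
where $\rho$ and $\rho_M$ are the half sums of the positive roots. Fix $Q=MN\in\mathcal{P}(M)$. Then $2e=\sum_\alpha|\langle\alpha,\lambda\rangle|$, the sum being over the roots of $N$.

For $g\in\Gr_M$ let $A_g$ be its stabilizer in $N(L)$, so that $\Phi(A_g)=A_{\Phi g}$. As $b$ is basic, $\Phi$ is the Frobenius of an inner form of $G$, and $N$ is rational for it. Intersect $N(L)$ with the Moy-Prasad subgroups at a $\Phi$-fixed point of the building of $M$, and conjugate by a power of the element $z$ of the preceding proof. This gives $\Phi$-stable open bounded subgroups $B_0\lhd B$ of $N(L)$ with $B_0\subseteq A_g\subseteq B$ for all $g\in C$, such that $B/B_0$ is a connected perfect algebraic group with Frobenius $\Phi$.

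{\it Claim.} For $g\in C(\kb)$, the dimension of $X\cap Bg$ at $g$ is at least $e$.

Put $A=A_g$ and $A'=\Phi(A)$. If $n^{-1}\Phi(n)\in AA'$, then $\inv(ng,\Phi(ng))=\inv(g,\Phi g)$, so $ng\in X$. The Lang map of $B/B_0$ is finite \'etale. Hence the inverse image of the irreducible set $AA'/B_0$ is equidimensional. It contains $1$ and is stable under right multiplication by $A$. Its image in $B/A=Bg$ thus has pure dimension $\dim A'/(A\cap A')$. As $\Phi$ preserves dimensions, this number equals $\dim A/(A\cap A')$. The two numbers add up to $\sum_\alpha|\langle\alpha,\lambda\rangle|=2e$, which proves the claim.

Let $T$ be the intersection of $X\cap{\rm pr}_Q^{-1}(C)$ with a bounded closed set containing $BC$. By (S1), ${\rm pr}_Q:T\rightarrow C$ is a morphism. A general point $g\in C$ lies only on those irreducible components $T'$ of $T$ that contain $C$, and the fiber of each such $T'$ over $g$ has dimension $\dim T'-\dim C$. By the claim, one of them has dimension at least $\dim C+e=\dim X$. Its closure $Z_Q$ is an irreducible component of $X$ containing $C$. By (S1) we have $\kappa_Q\leq_Q\kappa$ on $Z_Q$, and ${\rm pr}_Q$ maps $Z_Q\cap\{\kappa_Q=\kappa\}$ into $C$.

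Construct $Z_{\bar Q}$ in the same way. For $g\in Z_Q\cap Z_{\bar Q}$ we get
$$\kappa\leq_Q\kappa_{\bar Q}(g)\leq_Q\kappa_Q(g)\leq_Q\kappa.$$
By (S2) it follows that $g={\rm pr}_Q(g)\in C$.
\end{proof}

\section{Models of singularities}\label{secmodel}

Fix $(Y,y)$ and an integer $D\geq1$.

\begin{definition}
A \emph{model of level $D$} of $(Y,y)$ consists of a locally closed subset $Y'\subseteq\A^s$, a perfectly smooth morphism $Y'\rightarrow Y^{\perf}$, and an irreducible locally closed subset $E\subseteq Y'$ lying over $y$, such that every polynomial of degree at most $D$ that vanishes on $E$ vanishes on $Y'$.
\end{definition}

The last condition persists under extensions of the algebraically closed ground field.

\begin{prop}\label{propquad}
There is a model of level $D$ in which $Y'$ is open in the zero set of polynomials of degree at most $2$ over $\F_p$, and in which $1$ and the coordinates $z_1,\dotsc,z_s$ are linearly independent on $E$.
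\end{prop}
The first step of the proof is the usual reduction in Mn\"ev's theorem. The second follows the idea of Kapovich and Millson \cite{KM} to encode equations in a representation variety.
\begin{proof}
{\it Step 1.} The scheme $Y$ descends to a finite field, so it is open and closed in the base change of a scheme over $\F_p$. We may thus assume that $Y$ is affine and defined over $\F_p$. After adding $1$ to the coordinates that vanish at $y$ and shrinking $Y$, it is closed in a torus. It is then defined by equations $u_1+\dotsb+u_l=0$, where the $u_i$ are monomials, not necessarily distinct. Introduce a free variable $t$. Introduce further variables for the constant $1$, for the monomials and their partial products, and for the partial sums $t+u_1+\dotsb+u_i$. For a suitable value of $t$ none of these vanishes at $y$. So after replacing $Y$ by an open subset of $Y\times\A^1$, we may assume that $Y\subseteq\Gm^n$ is defined by equations of the two forms
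$$x_ix_j=x_l,\qquad x_i+x_j=x_l.$$

{\it Step 2.} Let $\Aff$ be the group of maps $x\mapsto ax+c$ with $a\neq0$. Let $\Gamma$ be generated by $\gamma,\delta_0,\dotsc,\delta_n$, and put $\gamma_i=\delta_i\gamma\delta_i^{-1}$. We impose the relations $\gamma^p=1$ and $\delta_0\delta_i=\delta_i\delta_0$. For each equation of $Y$ we also impose $\delta_i\delta_j=\delta_l$, resp.~$\gamma_i\gamma_j=\gamma_l$. Let $\mathcal{R}\subseteq\Hom(\Gamma,\Aff)^{\perf}$ be the open subset where $\gamma$ acts non-trivially and $\delta_0$ does not act by a translation. Over a perfect ring, the relation $\gamma^p=1$ forces $\gamma$ to be a translation. So a point of $\mathcal{R}$ is conjugate, by a unique element of $\Aff$, to one for which $\delta_0$ fixes $0$ and $\gamma$ is the translation by $1$. Then $\delta_i$ fixes $0$, hence is the multiplication by some $x_i$, and $\gamma_i$ is the translation by $x_i$. Therefore
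$$\mathcal{R}\cong\bigl(\Aff\times(\Gm\setminus\{1\})\times Y\bigr)^{\perf}.$$

{\it Step 3.} Let $\Delta$ be a finite connected simplicial complex with fundamental group $\Gamma$. After enough barycentric subdivisions, every closed edge path of length at most $4D(2D+1)+1$ is null-homotopic. Let $\Delta_0$ be the set of vertices. A flat connection is a family of elements $g_{uv}=(a_{uv},c_{uv})\in\Aff$, one for each oriented edge, with $g_{uv}g_{vu}=1$ and with $g_{uv}g_{vw}=g_{uw}$ for each triangle. These are equations of degree $2$ in the coordinates $a_{uv},c_{uv}$. The gauge group $\Aff^{\Delta_0}$ acts by $g_{uv}\mapsto h_ug_{uv}h_v^{-1}$. A spanning tree identifies the space of flat connections with $\Hom(\Gamma,\Aff)\times\Aff^{|\Delta_0|-1}$. Let $Y'$ be the inverse image of $\mathcal{R}$. The morphism $Y'\rightarrow Y^{\perf}$ is perfectly smooth and gauge invariant. Let $E$ be a gauge orbit lying over $y$.

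Let $P$ be a polynomial of degree at most $D$ that vanishes on $E$. Under the torus $\Gm^{\Delta_0}$ of the gauge group, $a_{uv}$ has weight $[u]-[v]$ and $c_{uv}$ has weight $[u]$. As $E$ is stable under this torus, we may assume that $P$ is homogeneous. The support $S\subseteq\Delta_0$ of its weight has at most $2D$ elements.

Consider a monomial of $P$, and factor it according to the connected components of the graph formed by the edges occurring in it. A component that does not meet $S$ contributes a factor of weight zero. This factor involves no $c_{uv}$, because the sum of the coefficients of a weight is the degree in these variables. The component has at most $D$ edges, so all loops in it are null-homotopic in $\Delta$. Hence any flat connection satisfies $a_{uv}=t_u/t_v$ on it for suitable $t_u$, and the factor takes the value $1$.

On flat connections, $P$ therefore agrees with a polynomial that involves only the edges of the subgraph $\Delta_S$ formed by the paths of length at most $D$ starting in $S$. A shortest path in $\Delta_S$ has at most $2D+1$ vertices within distance $D$ of a given point of $S$. So the connected components of $\Delta_S$ have diameter at most $2D(2D+1)$. Their fundamental groups are then generated by loops of length at most $4D(2D+1)+1$, and these are null-homotopic in $\Delta$. It follows that any two flat connections are gauge equivalent on $\Delta_S$. In particular, every point of $Y'$ agrees on $\Delta_S$ with a point of $E$. Thus $P$ vanishes on $Y'$.

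Finally, replace the ambient space by the affine span of $Y'$, which is defined over $\F_p$. Then $1,z_1,\dotsc,z_s$ are linearly independent on $Y'$, and hence on $E$.
\end{proof}

We put the equations of such a model into bilinear form. With $z_0=1$, each of them reads $\sum_{i,j=0}^sc_{ij}z_iz_j=0$. In two sets of variables $Z=(Z_0,\dotsc,Z_s)$ and $W=(W_0,\dotsc,W_s)$, consider the bilinear forms over $\F_p$
\begin{equation}\label{bilinear}
\sum_{i,j}c_{ij}Z_iW_j\quad\text{for each equation},\qquad Z_0W_j-Z_jW_0\quad\text{for }1\leq j\leq s.
\end{equation}
Call them $B_1,\dotsc,B_l$. Their common zeros with $Z_0=1$ and $W_0\neq0$ are the pairs $Z=(1,z)$, $W=wZ$, where $z$ solves the original equations and $w\in\Gm$.

\begin{prop}\label{propherm}
There is a model $Y''\subseteq\A^{m-1}\subseteq\PP^{m-1}$ of level $D$ that is open in the common zero set of some hermitian forms over $\F_{q^2}$ and contains no point of $\PP^{m-1}(\F_{q^2})$.
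\end{prop}
\begin{proof}
Start with a model $(Y',E)$ of level $(q+1)D$ as in Proposition \ref{propquad}. We use homogeneous coordinates $x=(x_0,\dotsc,x_s)$, $t=(t_0,\dotsc,t_s)$ and $a_1,\dotsc,a_l$, and we take powers of vectors coordinatewise. For $\theta\in\F_{q^2}$ and $1\leq\nu\leq l$, the form
$$\theta\,\bigl(a_\nu x_0^q-B_\nu(x,t^q)\bigr)+\theta^q\bigl(x_0a_\nu^q-B_\nu(x^q,t)\bigr)$$
is hermitian. These forms vanish for all $\theta$ if and only if both brackets vanish. In the chart $x_0=1$ this means that
$$a_\nu=B_\nu(x,t^q)\qquad\text{and}\qquad B_\nu(x^q,\,t-t^{q^2})=0\qquad\text{for all }\nu.$$
Put $(1,z)=x^q$ and $w=t_0-t_0^{q^2}$. Let $Y''$ be the open subset of the zero set where $w\neq0$ and $z\in Y'$. It has no $\F_{q^2}$-rational point. As a perfect scheme it is the finite \'etale covering of $Y'\times\Gm$ given by
\begin{equation}\label{as}
t_j-t_j^{q^2}=wz_j\qquad(0\leq j\leq s).
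\end{equation}
So it is perfectly smooth over $Y^{\perf}$.

Let $E''$ be the inverse image of $E\times\Gm$. The covering \eqref{as} is Galois with group $\F_{q^2}^{s+1}$. Its quotients of degree $p$ are given by $u-u^p=w\sum c_jz_j$ with $0\neq c\in\F_{q^2}^{s+1}$. The function $\sum c_jz_j$ is non-zero on $E$. So over the function field of $E$, the right hand side has a simple pole at $w=\infty$. Hence all these quotients are non-trivial over the generic point of $E\times\Gm$, and $E''$ is irreducible. In particular, the monomials $t^n=\prod t_j^{n_j}$ with $0\leq n_j<q^2$ are linearly independent over the function field of $E\times\Gm$.

Let $P$ be a polynomial of degree at most $D$ in $x,t,a$ that vanishes on $E''$. Substituting for the $a_\nu$ gives a polynomial of degree at most $(q+1)D$ in $x,t$. Replacing $t_j^{q^2}$ by $t_j-wx_j^q$ does not raise the degree in $x,t$. So on $Y''$ we have $P=\sum_nP_n(x,w)\,t^n$, with $n$ as above and with $P_n$ of degree at most $(q+1)D$ in $x$. Each $P_n$ vanishes on $E\times\Gm$. Now $P_n^q$ is a polynomial in $w$ whose coefficients are polynomials of degree at most $(q+1)D$ in $z$. These vanish on $E$, hence on $Y'$. Thus $P$ vanishes on $Y''$.
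\end{proof}

\section{Realization in affine Deligne-Lusztig varieties}

\subsection{The general case}

Assume that the center of $G$ is a torus, and fix a closed embedding $G_{\O_L}\subseteq\GL(V)$. Each $g\in\Gr$ then gives a lattice $\Lambda(g)$ in $V\otimes L$. Let $M=M_1\times M_2$ and $b=(b_1,b_2)$ be as in Section \ref{seclevi}. Let $(\lambda_1,\lambda_2)$ be conjugate to $\mu$, and assume that the varieties $X_i=X^{M_i}_{\lambda_i}(b_i)$ are non-empty.

\begin{lemma}\label{criterion}
Let $(Y',E)$ be a model of level $D$ of $(Y,y)$. Let $\iota:Y'\rightarrow X_1$ be an immersion whose image lies in an irreducible closed subset of $X_1$. Assume the following.
\begin{enumerate}
\item[(a)] For some $H\subseteq\mathcal{U}$, the set $\iota(Y')\times X_2$ is an open subset of $(X^M)^H$.
\item[(b)] For each geometric point $g_2$ of $X_2$ there are lattices $\Lambda^-\subseteq\Lambda^+\subseteq\e^{-1}\Lambda^-$ such that $\Lambda_z=\Lambda(\iota(z),g_2)$ lies between $\Lambda^-$ and $\Lambda^+$ for all $z\in Y'$. Moreover, the subspace $\Lambda_z/\Lambda^-$ of $\Lambda^+/\Lambda^-$ has Pl\"ucker coordinates whose $q$-th powers are polynomials of degree at most $D$ in $z$.
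\end{enumerate}
Then $(Y,y)$ occurs on a $J$-stratum of $X$ and on an intersection of irreducible components of $X$.
\end{lemma}
\begin{proof}
Let $C_i$ be an irreducible component of $X_i$, with $\iota(Y')\subseteq C_1$. Let $U_2\subseteq C_2$ be non-empty, perfectly smooth and open in $X_2$. Then $\Omega=\iota(Y')\times U_2$ is perfectly smooth over $Y^{\perf}$. By (a) it is open in $(X^M)^H$, and thus in $(C_1\times C_2)^H$. The assertion on irreducible components follows from Proposition \ref{propcomp}.

Let $\eta$ be the generic point of $\iota(E)\times U_2$.

{\it Claim.} For each $g'\in\Gr(\kb)$, the function $\inv(g',\cdot)$ is constant on a neighborhood of $\eta$ in $\Omega$.

Let $g_2$ be a geometric generic point of $U_2$, and let $\Lambda'=\e^i\Lambda(g')$ for some $i\in\Z$. We argue as in \cite[Section 2.1]{CV}. Up to a constant, the length of $(\Lambda_z+\Lambda')/\Lambda'$ is the dimension of the image of $\Lambda_z/\Lambda^-$ in $\Lambda^+/(\Lambda^+\cap(\Lambda^-+\Lambda'))$. An upper bound on this dimension defines a Schubert variety, which is cut out by linear forms in the Pl\"ucker coordinates. By (b), the $q$-th powers of these forms have degree at most $D$ in $z$. So a bound that holds on $E$ holds on all of $Y'$. Conversely, the length can only drop under specialization.

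Let $\eta'$ be a generic point of $\Omega$ specializing to $\eta$. We have shown that the lengths agree at $\eta$ and $\eta'$ for all $i$. So $\inv(g',\eta)$ and $\inv(g',\eta')$ become conjugate in $\GL(V)$, and they have the same norm for the positive definite trace form of $V$. The first is dominated by the second, and strict dominance would decrease the norm. Hence they are equal, and the claim follows by semicontinuity.

The set $\Omega$ is bounded, so the $J$-strata that meet it are distinguished by their relative positions to finitely many points of the adjoint affine Grassmannian. These points lift to $\Gr$, because the center of $G$ is a torus. By the claim, some open neighborhood $\Omega'$ of $\eta$ in $\Omega$ lies in a single $J$-stratum $S$. By Proposition \ref{propstratum} we have $S\subseteq(X^M)^H$. So $\Omega'$ is open in $S$, and its image in $Y$ contains $y$.
\end{proof}

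We now prove Theorem \ref{main}. Put $D=4q^2$. Choose models of level $D$ as in Propositions \ref{propquad} and \ref{propherm}, and let $m_0$ be such that both lie in affine spaces of dimension less than $m_0$. We take $r=4m_0+6$. Then $G^{\ad}$ is a classical group. By the classification of minuscule cocharacters and the conventions of Section \ref{seclevi}, we may assume that we are in one of the following cases, with $n\geq r$.
\begin{enumerate}
\item[(A)] $G=\GL_n$ and $\mu=(1^{(a)},0^{(n-a)})$, with $0<a<n$ and $\gcd(a,n)>r$.
\item[(CD)] $G={\rm GSp}_{2n}$ or an unramified ${\rm GSO}_{2n}$, and $\mu$ has the weights $(1^{(n)},0^{(n)})$ in the standard representation.
\item[(U)] $G$ is the unramified unitary group ${\rm U}_n$ and $\mu=(0^{(n-a)},(-1)^{(a)})$, with $2\leq a\leq n/2$.
\end{enumerate}
In each case $V$ is the standard representation.

\subsection{The linear, symplectic and orthogonal cases}

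Let $Y'\subseteq\A^{m-1}$ be the model from Proposition \ref{propquad}.

In case (A) write $a/n=d/h$ in lowest terms. Let $N_0$ be the simple isocrystal of slope $d/h$. It is spanned by vectors $e_i$ for $i\in\Z$, with $e_{i+h}=\e e_i$ and $\Phi e_i=e_{i+d}$. Let $\Lambda_i$ be the lattice generated by the $e_j$ with $j\geq i$. The maximal order $\mathcal{D}$ of ${\rm End}(N_0)$ contains the shift $\pi:e_i\mapsto e_{i+1}$. It also contains the ring of integers of the unramified extension of $F$ of degree $h$, acting on $e_0,\dotsc,e_{h-1}$ through its $h$ embeddings. Hence the $\mathcal{D}$-stable lattices are exactly the $\Lambda_i$.

The isocrystal of $b$ is $N_0^{\gcd(a,n)}$. Let
$$M_1=\GL(N_0^m)\times\GL(N_0^m)\times\GL(N_0)\times\GL(N_0),$$
and let $M_2$ be the general linear group of the remaining summands. Then $X_1$ consists of the quadruples $(A,A',R,R')$ of Dieudonn\'e lattices, that is, of lattices $\Lambda$ with $\e\Lambda\subseteq\Phi\Lambda\subseteq\Lambda$. For a homomorphism $\varphi$ of isocrystals from one of the four blocks to another, $1+\varphi$ lies in $\mathcal{U}$. It fixes a point of $X_1\times X_2$ if and only if $\varphi$ maps the lattice in the first block into the lattice in the second. So there is a subset $H_0\subseteq\mathcal{U}$ whose fixed points are given by
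$$R\subseteq R',\qquad\mathcal{D}R'\subseteq R,\qquad(\pi R)^m\subseteq A\subseteq R^m,\qquad(\pi R)^m\subseteq A'\subseteq R^m.$$
The first two conditions say that $R=R'=\Lambda_i$ for some $i$. Prescribing the volumes of the four lattices is an open and closed condition. In this way we single out the locus $\mathcal{B}$ where $R=R'=\Lambda_0$, and where $A$ corresponds to a line and $A'$ to a hyperplane in $(\Lambda_0/\Lambda_1)^m=\kb^m$. As $0<d<h$, every lattice between $\Lambda_1^m$ and $\Lambda_0^m$ is a Dieudonn\'e lattice. Thus $\mathcal{B}=\PP^{m-1}\times\PP^{m-1}$.

Let $Z$ span the line, and let $W$ be an equation of the hyperplane. A matrix $\varphi\in M_m(\O_F)$ defines a homomorphism from the first block to the second. It maps $A$ into $A'$ if and only if $W^{\rm t}\bar\varphi Z=0$, where $\bar\varphi$ is its reduction. So we can enlarge $H_0$ to a set $H\subseteq\mathcal{U}$ that imposes on $\mathcal{B}$ the equations \eqref{bilinear}. Let $\iota(z)\in\mathcal{B}$ be given by $Z=W=(1,z)$. Then (a) holds. For (b), obtain $\Lambda^-$ and $\Lambda^+$ from $\Lambda_z$ by replacing both $A$ and $A'$ by $\Lambda_1^m$, resp.~$\Lambda_0^m$. The Pl\"ucker coordinates have degree at most $2$ in $z$. So Lemma \ref{criterion} applies.

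In case (CD) let $M_1\subseteq\GL_{4m+4}$, $b_1$, $\lambda_1$, $H$ and $\iota$ be as above, for the slope $1/2$. The group $G$ has a Levi subgroup $\GL_{4m+4}\times M_2$, where $M_2$ is the similitude group of the same kind in dimension $2(n-4m-4)\geq4$. A pair $(g_1,g_2)$ acts on $V$ through $g_1$, $g_2$, and the contragredient of $g_1$ multiplied by the similitude factor of $g_2$. Choose a cocharacter $\lambda_2$ of $M_2$ with weights $0$ and $1$ such that $(\lambda_1,\lambda_2)$ is conjugate to $\mu$. Let $b_2$ be basic in $B(M_2,\lambda_2)$. Then $(b_1,b_2)$ is isoclinic of slope $1/2$ on $V$, and so it represents the basic class of $B(G,\mu)$. The set $H$ lies in the factor $\GL_{4m+4}$, so (a) holds as before. The lattice $\Lambda_z$ now also involves the duals of $A$ and $A'$. Hence (b) holds with Pl\"ucker coordinates of degree at most $4$, and Lemma \ref{criterion} applies again.

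\subsection{The unitary case}

Let $F'$ be the unramified quadratic extension of $F$. We use the lattice description of $X$, compare \cite{VW,FHI}. The group $J$ is the unitary group of a hermitian space $\mathbf{V}$ of dimension $n$ over $F'$ whose discriminant has valuation congruent to $a$ modulo $2$. Extend the form to $\mathbf{V}_L=\mathbf{V}\otimes_{F'}L$, linearly in the first and $\sigma$-linearly in the second variable. With $\tau=1\otimes\sigma^2$ we have
\begin{equation}\label{sym}
\langle\tau w,v\rangle=\sigma\langle v,w\rangle.
\end{equation}
Points of $\Gr$ are lattices $\Lambda\subseteq\mathbf{V}_L$, and $\Phi\Lambda=\Lambda^\vee=\{v\mid\langle v,\Lambda\rangle\subseteq\O_L\}$. The variety $X$ consists of the lattices with $\e\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$ and $\dim\Lambda^\vee/\Lambda=a$.

Let $m\geq2$ satisfy $a-2\leq n-2m-2$. Then we can write
$$\mathbf{V}=(\mathbf{A}\oplus\mathbf{A}^*)\perp(\mathbf{R}\oplus\mathbf{R}^*)\perp\mathbf{V}_2,$$
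where $\mathbf{A}=F'^m$ and $\mathbf{R}=F'$ are isotropic, and $\mathbf{A}^*$ and $\mathbf{R}^*$ are isotropic subspaces dual to them. Let $M_1=\Res_{F'/F}(\GL_m\times\GL_1)$ and $M_2={\rm U}_{n-2m-2}$. Let $X_2$ be the variety defined like $X$, for $\mathbf{V}_2$ and $a-2$. It is non-empty.

A point of $\Gr_{M_1}$ is a quadruple of lattices $A,A',R,R'$ in $\mathbf{A}_L,\mathbf{A}^*_L,\mathbf{R}_L,\mathbf{R}^*_L$. We encode $A'$ by
$$A^+=\{v\in\mathbf{A}_L\mid\langle v,A'\rangle\subseteq\O_L\},$$
and $R'$ by $R^+\subseteq\mathbf{R}_L$ in the same way. Choose $\lambda_1$ so that $A$ and $A'$ have colength $1$, and $R$ and $R'$ have colength $0$, in the corresponding summands of $\Lambda^\vee$. By \eqref{sym}, $X_1$ is given by the conditions
$$R=R^+,\qquad A\subseteq A^+\supseteq\tau A\quad\text{with both quotients of length }1.$$
Up to a discrete factor, this is the variety for $G({\rm U}(1,m-1)\times{\rm U}(m-1,1))$ that appears in \cite{HTX}.

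For an $F'$-linear map $\varphi$ between $\mathbf{R}$ and $\mathbf{A}$, in either direction, $1+\varphi\in\GL(\mathbf{A}\oplus\mathbf{R})$ defines an element of $\mathcal{U}$. It fixes a point of $X_1\times X_2$ if and only if it stabilizes $A\oplus R$ and $A^+\oplus R^+$. Let $H_0$ be given by the $m$ coordinate inclusions $\mathbf{R}\rightarrow\mathbf{A}$ and by $\e$ times the $m$ coordinate projections. On the open and closed locus where $R=\O_L$, its fixed points are described by $\O_L^m\subseteq A$ and $A^+\subseteq\e^{-1}\O_L^m$. We also prescribe the volume of $A$, so that $A/\O_L^m$ is a line $\langle x\rangle$ in $\e^{-1}\O_L^m/\O_L^m=\kb^m$. Then $A^+/\O_L^m$ is a plane containing $x$ and $\tau x$. If the line is not $\F_{q^2}$-rational, it determines the plane. We obtain an open immersion
$$\iota:\PP^{m-1}\setminus\PP^{m-1}(\F_{q^2})\rightarrow X_1^{H_0}.$$
The closure of its image is irreducible.

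Let $h$ be a hermitian matrix over $\F_{q^2}$, and lift it to a hermitian matrix $\tilde h$ over $\O_{F'}$. Choose $\delta\in\O_{F'}^\times$ with $\sigma(\delta)=-\delta$. Define $\varphi_h:\mathbf{A}\rightarrow\mathbf{A}^*$ by
$$\langle v,\varphi_hw\rangle=\e\delta\sum_{i,j}\tilde h_{ij}v_i\sigma(w_j),$$
and extend it by zero on the other summands. As this form is skew-hermitian, $1+\varphi_h$ is unitary, and it lies in $\mathcal{U}$. It fixes a point $(\iota(x),g_2)$ if and only if $\varphi_hA\subseteq A'$, that is, if and only if $\langle A^+,\varphi_hA\rangle\subseteq\O_L$. Let $\tilde x\in\O_L^m$ lift $x$. Modulo $\O_L^m$, the lattice $A$ is generated by $\e^{-1}\tilde x$, and $A^+$ by $\e^{-1}\tilde x$ and $\e^{-1}\tau\tilde x$. So the condition is
$$\sum h_{ij}x_ix_j^q=0\qquad\text{and}\qquad\sum h_{ij}x_i^{q^2}x_j^q=0.$$
The second expression is the $q$-th power of the first. Thus $1+\varphi_h$ imposes exactly the hermitian equation given by $h$.

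Now take a set of hermitian matrices, and let $\mathcal{Z}$ be their common zero set in $\PP^{m-1}\setminus\PP^{m-1}(\F_{q^2})$. Let $H$ consist of $H_0$ and the corresponding elements $1+\varphi_h$. We have shown that
\begin{equation}\label{open}
\iota(\mathcal{Z})\times X_2\quad\text{is open in}\quad(X^M)^H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sig2}]
For $a=2$ the variety $X_2$ is discrete. Let $g_2$ be one of its points, and let $C_1$ be an irreducible component of $X_1$ containing the image of $\iota$. By \eqref{open}, $\iota(\mathcal{Z})\times\{g_2\}$ is open in $(C_1\times\{g_2\})^H$. The theorem follows from Proposition \ref{propcomp}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $Y''\subseteq\A^{m-1}$ be the model from Proposition \ref{propherm}. In case (U) we have $n\geq4m$ and $a\leq n/2$, hence $a-2\leq n-2m-2$. Condition (a) holds by \eqref{open}. In the basis of $\mathbf{A}^*$ dual to that of $\mathbf{A}$, the lattice $A'$ lies between $\e\O_L^m$ and $\O_L^m$, and it corresponds to the subspace
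$$\Bigl\{w\in\kb^m\Bigm|\sum x_i^{1/q}w_i=\sum x_i^qw_i=0\Bigr\}.$$
Obtain $\Lambda^-$ by replacing $(A,A')$ by $(\O_L^m,\e\O_L^m)$, and $\Lambda^+$ by replacing it by $(\e^{-1}\O_L^m,\O_L^m)$. The Pl\"ucker coordinates are then $0$ or of the form $\pm x_i(x_j^{1/q}x_l^q-x_l^{1/q}x_j^q)$. Their $q$-th powers have degree at most $q^2+q+1\leq D$. So (b) holds, and Lemma \ref{criterion} finishes the proof.
\end{proof}

\section{Relation to Bruhat-Tits stratifications}

Every variety is dominated by a stratum of any stratification, in the following sense.

\begin{prop}\label{propdom}
Let $Y$ be irreducible, and let $(G,\mu)$ satisfy the hypotheses of Theorem \ref{main} for $(Y,y)$. Then every stratification of $X_\mu(b)$ has a stratum with a dominant rational map to $Y^{\perf}$.
\end{prop}
\begin{proof}
An irreducible component of $X_\mu(b)$ is the closure of the stratum containing its generic point. So it is a union of strata, and the same holds for the intersection $S$ in Theorem \ref{main}(2). Let $U\subseteq S$ be non-empty, open and perfectly smooth over $Y^{\perf}$. A generic point of $U$ is a generic point of $S$, and therefore the generic point of a stratum. It maps to the generic point of $Y^{\perf}$.
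\end{proof}

\begin{proof}[Proof of Corollary \ref{nobt}]
Apply Proposition \ref{propdom} to an ordinary elliptic curve $Y$. Suppose that the resulting stratum is birational to $X(w)^\circ\times\A^d$, where $X(w)^\circ$ is a component of a classical Deligne-Lusztig variety. After composing with a power of Frobenius, we obtain a dominant rational map to $Y$ before perfection. It is constant on the factor $\A^d$, and it extends to the smooth compactification $\overline{X}(w)^\circ$ of \cite{DL}. Hence $H^1(Y,\mathbb{Q}_\ell)$ embeds into $H^1(\overline{X}(w)^\circ,\mathbb{Q}_\ell)$ for $\ell\neq p$, compatibly with Frobenius over a large finite field. The compactification is a union of components of Deligne-Lusztig varieties. So each eigenvalue of Frobenius on its cohomology has a power that is a power of $p$, by \cite[3.9]{Lu} and \cite[III.2]{DM}. This fails for an ordinary elliptic curve.
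\end{proof}

\end{document}
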